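\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\DeclareMathOperator{\val}{val}
\newcommand{\inc}{\mathrm{inc}}
\newcommand{\dec}{\mathrm{dec}}
\newcommand{\zero}{\mathrm{zero}}

\begin{document}

\title[Uncomputable growth constants in trees]{Uncomputable growth constants for the minimum number of locally defined sets in trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a type of vertex subset that is defined by a local rule, such as independent sets or dominating sets, and let $m_n$ be the minimum number of such sets in a tree with $n$ vertices. For the corresponding maximum, the exponential growth constant is always computable, by results of Rosenfeld and Bui. We show that this fails for the minimum, and we determine the constants that occur: a number $\alpha\in[1,2]$ satisfies $\alpha^n\le m_n\le\alpha^{n+o(n)}$ for some local rule if and only if it is the limit of a computable non-increasing sequence of rationals. Moreover, no algorithm can distinguish the rules with $m_n=2^{o(n)}$ from those with $m_n\ge 1.99^n$. We also construct a single nonnegative bilinear map whose minimum growth rate takes every positive value of this kind as the starting vector runs through the positive rational vectors.
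\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a tree, and suppose that a rule declares some subsets of its vertex set to be \emph{admissible}. The rule is \emph{local} if it can be checked by inspecting the ball of a fixed radius around each vertex. Independent sets, dominating sets, maximal independent sets and minimal dominating sets are familiar examples. A wider class consists of the rules that can be expressed in monadic second-order logic (MSO). For rooted trees, this class includes the \emph{infima closed sets}, which contain the first common ancestor of any two of their elements. We write $N(T)$ for the number of admissible sets of $T$, and
$$m_n=\min_{|T|=n}N(T).$$

For independent sets, the minimum is attained by the path \cite{PT}, so that $m_n$ grows like a power of the golden ratio. For infima closed sets, the problem was posed by Klazar \cite{Kla} and solved by Andriantiana and Wagner \cite{AW}. Here the minimal trees are close to complete binary trees, and $m_n=\Theta(\alpha^n)$ for a constant $\alpha\approx1.66928$. This constant is given by a rapidly convergent series, and it is transcendental by a theorem of Dubickas \cite{Dub}.

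Andriantiana and Wagner place their problem in a long line of extremal counting problems for trees, and they point to the general theory that has emerged for the \emph{maximum}. Rote \cite{Rote1} determined the growth constant of the maximum number of minimal dominating sets by studying the iterates of a bilinear map. Rosenfeld \cite{Ros1} extended the method to all MSO-definable rules and showed that the constant can be approximated from above. Bui \cite{Bui3} then proved that it is computable to any prescribed precision. One can also decide whether the maximum grows exponentially at all \cite{GLN}. The known undecidability results for the growth constant of a bilinear map concern its exact comparison with a given number \cite{Ros2,Bui3}.

Two questions remain for the \emph{minimum}. Is there a general method as well? And which numbers, besides algebraic numbers and constants like the one in \cite{AW}, can appear? This paper answers both. A real number is called \emph{upper semicomputable} if it is the limit of a computable non-increasing sequence of rationals. Our main result (Theorem~\ref{thm:main}) states that a number $\alpha\in[1,2]$ satisfies
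$$\alpha^n\le m_n\le\alpha^{n+o(n)}$$
for some local rule if and only if it is upper semicomputable. Rules of radius $3$ suffice, and MSO-definable rules give nothing more. For instance, if $H\subseteq\{1,2,\dots\}$ is the set of indices of halting Turing machines, then the uncomputable number $2-\sum_{e\in H}2^{-e}$ occurs. The same class of numbers appears in the theorem of Hochman and Meyerovitch \cite{HM} on the entropies of multidimensional shifts of finite type. In that setting, it is already undecidable whether an admissible configuration exists. For trees, the whole MSO theory is decidable.

Not even a rough estimate of the constant is possible in general. For any fixed $\varepsilon\in(0,1)$, no algorithm distinguishes $m_n=2^{o(n)}$ from $m_n\ge(2-\varepsilon)^n$ (Theorem~\ref{thm:gap}). The same construction applies to the best constants in linear bounds on the size of admissible sets (Theorem~\ref{thm:size}). It also has a version for bilinear maps, where one fixed map produces all positive upper semicomputable growth rates (Theorem~\ref{thm:bilinear}).

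The proofs rest on a simulation of probabilistic automata. The tree supplies an input word, and each random step of the automaton is replaced by the sum of a string chosen by the tree and a string chosen by the admissible set. Either party can make this sum uniform. The device is known in game theory as a jointly controlled lottery \cite{AM}, and it was used in \cite{CDGH} to remove chance moves from stochastic games. In our setting, it turns the acceptance probability into the \emph{exponent} of the number of admissible sets. Probabilistic automata also underlie the undecidability results for the maximum, by way of \cite{BT}. There, however, the probability enters as a factor, so that any gap disappears when the $n$-th root is taken.

After some preliminaries, we construct automata with prescribed values in Section~\ref{sec:values} and translate them into local rules in Section~\ref{sec:trees}. The results on trees follow in Section~\ref{sec:main}, and the last section deals with bilinear maps.

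\section{Preliminaries}

\subsection{Notation}

Trees are finite, unrooted and unlabelled unless stated otherwise. A rule is \emph{MSO-definable} if the admissible sets are those that satisfy a monadic second-order formula, in the language of graphs, with one free set variable. It is \emph{local of radius $k$} if there is a first-order formula with the following property: $X$ is admissible if and only if, for every vertex $v$, the formula holds in the ball of radius $k$ around $v$, in which $v$ and the elements of $X$ are marked. Local rules are MSO-definable. A rule is given to an algorithm by its formula (and radius). Each individual number $m_n$ can be computed by exhaustive search.

A real number $x$ is upper semicomputable if and only if the set of rationals greater than $x$ is recursively enumerable (r.e.). A finite infimum of a computable sequence of real numbers has this property. It is preserved by increasing computable functions, such as $2^x$, $\log_2x$ and $x/(1-x)$ on $(0,1)$. A \emph{dyadic} number is a rational whose denominator is a power of $2$.

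\subsection{Probabilistic automata}

An \emph{automaton} consists of a finite set $Q$ of states, an initial state $q_0$, a finite alphabet $\Sigma$, and a map
$$\delta:Q\times\Sigma\times Z\to Q,\qquad\text{where } Z=\{0,1\}^r \text{ for some } r\ge1.$$
When it reads the letter $a$ in state $q$, the automaton draws $z\in Z$ uniformly and independently of the past, and it moves to $\delta(q,a,z)$. We denote the transition matrix of this step by $M_a$. Any finite family of stochastic matrices with dyadic entries arises in this way. We regard $Z$ as a group under addition modulo $2$.

A \emph{payoff} is a function $f:Q\to\mathbb R$. Let $E_f(w)$ be the expected payoff of the state reached from $q_0$ after reading the word $w$. The \emph{value} is
$$\val(f)=\inf_{w\in\Sigma^*}E_f(w),$$
where the empty word is included.

\subsection{Series}

By a \emph{series} over $\Sigma$, we mean a function of the form
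$$F(a_1\dots a_m)=\xi B_{a_1}\cdots B_{a_m}\eta,$$
where the row vector $\xi$, the square matrices $B_a$ and the column vector $\eta$ have nonnegative dyadic entries. We need the following standard facts. All constructions in them are effective.

\begin{lem}\label{lem:series}\
\begin{itemize}
\item[(i)] Nonnegative dyadic constants are series, and so are sums and pointwise products of series.
\item[(ii)] If $F$ is a series over $\Delta$, and $\pi:\Sigma^*\to\Delta^*$ replaces each letter by a letter or by the empty word, then $F\circ\pi$ is a series.
\item[(iii)] If $F$ is a series and $\$$ is a new letter, then $F^+(w_1\$w_2\$\dots\$w_m)=F(w_1)\cdots F(w_m)$ defines a series.
\item[(iv)] For a word $u$ over an alphabet containing $0$ and $1$, let $b_1,\dots,b_m$ be the letters of $u$ that lie in $\{0,1\}$, in order. Then $\beta(u)=\sum_jb_j2^{-j}$ is a series.
\end{itemize}
\end{lem}

\begin{proof}
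Use direct sums and Kronecker products for (i). For (ii), give the letter $a$ the matrix of $\pi(a)$, the empty word having the identity matrix. For (iii), set $B_{\$}=\eta\xi$. For (iv), take $\xi=(1,0)$, $\eta=(0,1)^{\mathsf T}$ and $B_b=\left(\begin{smallmatrix}1/2&b/2\\0&1\end{smallmatrix}\right)$ for $b\in\{0,1\}$, and give all other letters the identity matrix.
\end{proof}

\section{The values of automata}\label{sec:values}

The value of an automaton cannot be approximated, as was shown by Condon and Lipton \cite{CL} (see also \cite{MHC} and the exposition in \cite{Rote2}). We need to prescribe the value exactly. We use two ideas from their proof: the equality test of Freivalds \cite{Fre}, and the repetition of a test until it reaches a decision. Exactness comes from letting the test enter as a factor that equals $1$ on correct computations.

\subsection{Counter machines}

Our first lemma describes an arbitrary r.e.\ language by means of a series.

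\begin{lem}\label{lem:counter}
Let $L\subseteq\Delta^*$ be an r.e.\ language, and let $K\ge4$ be a power of $2$. From $K$ and a Turing machine for $L$, one can construct an alphabet $\Sigma$, a map $\pi$ as in Lemma~\ref{lem:series}(ii), a set $R\subseteq\Sigma^*$ whose indicator function $\mathbf 1_R$ is a series, and a series $\Phi$ such that
\begin{itemize}
\item[(i)] for every word $w$, either $\Phi(w)=1$ or $\Phi(w)\ge K/2$,
\item[(ii)] $L=\{\pi(w):w\in R,\ \Phi(w)=1\}$.
\end{itemize}
\end{lem}

\begin{proof}
By Minsky's theorem \cite{Min}, a Turing machine can be simulated effectively by a machine with finitely many nonnegative integer counters that can be incremented, decremented and tested for zero. Consider a nondeterministic counter machine that guesses and prints a word, storing a code for it in a counter, then simulates the Turing machine for $L$, and finally empties all counters if the word is accepted.

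We view this machine as a finite directed graph with a start vertex and an end vertex. Each edge carries at most one instruction, which is $\inc_i$, $\dec_i$, $\zero_i$ or the printing of a letter. An edge $\zero_i$ may only be used when counter $i$ is zero, and an edge $\dec_i$ only when it is positive.

The second restriction can be dropped if we allow negative values. To this end, add a new counter $0$, and replace every edge $\dec_i$ by a subgraph whose walks carry the sequences
$$\dec_i\,(\dec_i\,\inc_0)^*\,\zero_i\,(\inc_i\,\dec_0)^*\,\zero_0.$$
Suppose that counter $0$ is zero and counter $i$ has value $c$. Both zero tests succeed if and only if each loop is traversed exactly $c-1$ times. This is possible if and only if $c\ge1$, and the net effect is to decrease counter $i$ by $1$.

Let $\Sigma$ be the edge set of the resulting graph, let $R$ be the set of walks from the start to the end, and let $\pi(w)$ be the word printed along $w$. The function $\mathbf 1_R$ is a series: give each edge the matrix with a single $1$, in the row of its tail and the column of its head. Call $w$ \emph{correct} if, starting from zero counters, each counter $i$ is zero at every instruction $\zero_i$ and at the end. The correct words in $R$ print precisely the words of $L$.

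For each $i$, the instructions $\zero_i$ cut $w$ into segments, and $w$ is correct if and only if the net change $d$ of counter $i$ is zero on each of these segments, for every $i$. Give the edges $\inc_i$, $\dec_i$ and $\zero_i$ the matrices
$$\begin{pmatrix}K&0\\0&K^{-1}\end{pmatrix},\qquad
\begin{pmatrix}K^{-1}&0\\0&K\end{pmatrix},\qquad
\frac12\begin{pmatrix}1&1\\1&1\end{pmatrix},$$
respectively, and give all other edges the identity matrix. Take $\xi=(\frac12,\frac12)$ and $\eta=(1,1)^{\mathsf T}$. Since the third matrix equals $\eta\xi$, we obtain the series
$$\Phi_i(w)=\prod_{\text{segments}}\frac{K^d+K^{-d}}2.$$
Each factor equals $1$ if $d=0$ and is at least $K/2$ otherwise. Hence $\Phi=\prod_i\Phi_i$ has the required properties.
\end{proof}

\subsection{Ratios of series}

Next we show that an automaton can form a weighted average whose weights are given series.

\begin{lem}\label{lem:ratio}
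Given series $F_1,\dots,F_k$ over $\Sigma$, one can construct an automaton with distinguished states $\omega_1,\dots,\omega_k$ that has the following property. Let $f_1,\dots,f_k\le f_0$ be real numbers, and let $f$ be the payoff that equals $f_j$ at $\omega_j$ and $f_0$ elsewhere. Then
\begin{equation}\label{eq:ratio}
\val(f)=\inf_w\frac{f_1F_1(w)+\dots+f_kF_k(w)}{F_1(w)+\dots+F_k(w)}.
\end{equation}
The infimum is over all $w\in\Sigma^*$ for which the denominator is positive, and it is read as $f_0$ if there are none.
\end{lem}

\begin{proof}
Taking direct sums, we may assume that the $F_j$ share the vector $\xi$ and the matrices $B_a$, and differ only in their column vectors $\eta_j$. Let $c$ be a power of $\frac12$ so small that the row sums of $c\xi$ and of all $cB_a$, as well as the entries of $c(\eta_1+\dots+\eta_k)$, are at most $1$.

The states are the indices of the matrices, an initial state $\bot$, and absorbing states $\omega_1,\dots,\omega_k$. The alphabet is $\Sigma\cup\{\#\}$.
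\begin{itemize}
\item On a letter $a\in\Sigma$, the automaton moves from the index $i$ to the index $i'$ with probability $c(B_a)_{ii'}$, and to $\bot$ with the remaining probability. If it is in state $\bot$, it stays there.
\item On the letter $\#$, it moves from the index $i$ to $\omega_j$ with probability $c(\eta_j)_i$. With the remaining probability, and always if it is in state $\bot$, it \emph{restarts}: it moves to the index $i'$ with probability $c\xi_{i'}$, and to $\bot$ otherwise.
\end{itemize}

Absorption can only happen on a letter $\#$ other than the first. Let $w\in\Sigma^*$ be the part of the input between two consecutive letters $\#$. If the automaton has not been absorbed before it reads $w$, then it has just restarted. In that case, it is absorbed in $\omega_j$ on the next $\#$ with conditional probability $c^{|w|+2}F_j(w)$. So the expected payoff of any input is a convex combination of $f_0$ and some of the ratios in~\eqref{eq:ratio}. As these ratios are at most $f_0$, the value is at least the right side of~\eqref{eq:ratio}.

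Conversely, let the denominator be positive for $w$. On the input $(\#w)^m\#$, the probability of absorption tends to $1$ as $m\to\infty$, and the expected payoff tends to the ratio for $w$.
\end{proof}

\subsection{Prescribed values}

For $e\ge0$, let $\theta_e\in[-\infty,\infty]$ be the infimum of the $e$-th r.e.\ set of rationals in a standard numbering, with $\inf\emptyset=\infty$. Every upper semicomputable number is one of the $\theta_e$.

Part (ii) of the following lemma is essentially due to Gimbert and Oualhadj \cite{GO}, and we include the short proof. The idea of fixing the automaton and varying only the payoff, as in part (iii), appears in \cite{Rote2}, where it is used for the undecidability of an exact threshold.

\begin{lem}\label{lem:values}\
\begin{itemize}
\item[(i)] For every upper semicomputable $\theta\in(0,1)$, there is an automaton with a $\{0,1\}$-valued payoff whose value is $\theta$.
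\item[(ii)] Given a Turing machine and a power $A\ge2$ of $2$, one can construct an automaton with a $\{0,1\}$-valued payoff whose value is $0$ if the machine halts, and at least $A/(A+1)$ otherwise.
\item[(iii)] There is an automaton with integer payoffs $f^{(0)},f^{(1)},\dots$, computable from their index, such that $\val(f^{(e)})=\theta_e$ if $0\le\theta_e\le\frac18$, and $\val(f^{(e)})\ge\frac18$ if $\theta_e=\infty$.
\end{itemize}
\end{lem}

\begin{proof}\
\begin{itemize}
\item[(i)] Set $\rho=\theta/(1-\theta)$, and choose a power $A\ge2$ of $2$ with $1/A\le\rho\le A$. The values of the series $\psi=1/A+A\beta$ on $\{0,1\}^*$ are dense in $[1/A,A+1/A]$. The language $L=\{u:\psi(u)>\rho\}$ is r.e., and the infimum of $\psi$ over $L$ is $\rho$. Apply Lemma~\ref{lem:counter} with $K=2A^2$, and set
$$F_1=\mathbf 1_R\cdot\Phi\cdot(\psi\circ\pi),\qquad F_2=\mathbf 1_R.$$
On the words $w\in R$ with $\Phi(w)=1$, the series $F_1$ takes precisely the values $\psi(u)$, $u\in L$. For all other $w\in R$, we have $F_1(w)\ge K/(2A)=A\ge\rho$. So the infimum of $F_1/F_2$ over $R$ is $\rho$. Lemma~\ref{lem:ratio}, with $f_0=f_1=1$ and $f_2=0$, gives the value $\rho/(1+\rho)=\theta$.

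\item[(ii)] Let $L$ consist of the empty word if the machine halts, and let $L$ be empty otherwise. Define $\psi$, $K$, $F_1$ and $F_2$ as in (i), and apply Lemma~\ref{lem:ratio} to $F_1^+$ and $F_2^+$ with the same payoffs. If the machine does not halt, then $F_1\ge AF_2$, hence $F_1^+\ge AF_2^+$, and the value is at least $A/(A+1)$. If it halts, then some word $w$ has $F_1(w)=1/A$ and $F_2(w)=1$. The words $w\$w\$\dots\$w$ show that the value is $0$.

\item[(iii)] For a word $u$ over $\Delta=\{0,1,\tau\}$, let $\nu(u)$ be the number of letters $\tau$ in $u$. Define
$$V_e(x)=\frac{x}{\frac12(1+x)(1+16^{-e})+4^{-e}}\qquad(0\le x\le1),$$
and note that $V_e(0)=0$ and $V_e(1)\ge\frac13$. The language
$$L=\{u\in\Delta^*:V_{\nu(u)}(\beta(u))>\theta_{\nu(u)}\}$$
is r.e., so we can apply Lemma~\ref{lem:counter} to it, with $K=4$. For a word $w$ with $u=\pi(w)$, set
$$X=\tfrac12\Phi(w)(1+\beta(u))\ge\tfrac12,\qquad y=4^{-\nu(u)}\le1.$$
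Both are series in $w$. Apply Lemma~\ref{lem:ratio} to $F_1=\mathbf 1_RX$, $F_2=\mathbf 1_RXy^2$ and $F_3=\mathbf 1_Ry$. The resulting automaton does not depend on $e$. Let $f^{(e)}$ be given by $f_1=1$, $f_0=f_2=16^e$ and $f_3=-4^e$. With $t=4^ey=4^{e-\nu(u)}$, the ratio in~\eqref{eq:ratio} for a word $w\in R$ is
\begin{equation}\label{eq:universal}
\frac{X(1+t^2)-t}{X(1+y^2)+y}.
\end{equation}
If $\Phi(w)=1$ and $\nu(u)=e$, this equals $V_e(\beta(u))$. These words therefore contribute precisely those numbers $V_e(x)$, with $x\in[0,1)$ dyadic, that exceed $\theta_e$. Their infimum is $\theta_e$ if $0\le\theta_e\le\frac18$, and there are none if $\theta_e=\infty$.

For all other $w\in R$, we have $\Phi(w)\ge2$ or $t+1/t\ge4$. In both cases $\Phi(w)(t+1/t)\ge4$, and thus $X(1+t^2)\ge2t$. So the numerator of~\eqref{eq:universal} is at least $X/2$, while the denominator is at most $2X+1\le4X$. The ratio is at least $\frac18$, and the statement follows.\qedhere
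\end{itemize}
\end{proof}

\section{From automata to trees}\label{sec:trees}

Throughout this section, we fix an automaton with a $\{0,1\}$-valued payoff $f$, and a positive integer $A$. We write $\theta=\val(f)$ and $\theta'=\min\{\theta,A/(A+1)\}$.

\subsection{The rule}

Our trees carry no labels, so we store all information in their leaves. Define a set of \emph{labels} and a set of \emph{colours} by
$$\Lambda=\Sigma\times Z\times\mathbb Z/3\mathbb Z,\qquad\Gamma=Q\times Z.$$
Set $\ell_0=(A+1)|\Gamma|$. We identify $\Lambda$ with the integers $\ell_0+1,\dots,\ell_0+|\Lambda|$, and $\Gamma$ with the residues modulo $|\Gamma|$.

Let $T$ be any tree. The \emph{leaves of} a vertex $v$ are the leaves of $T$ adjacent to it, and $\ell(v)$ denotes their number. We call $v$ a \emph{node} if $\ell_0<\ell(v)\le\ell_0+|\Lambda|$. In this case, $\ell(v)$ represents a label $(a,y,p)$, whose last entry $p$ is the \emph{phase} of $v$. If a node $v$ of phase $p$ is adjacent to exactly one node of phase $p-1$, then that node is the \emph{parent} of $v$. Otherwise, $v$ has no parent. Two nodes cannot be parents of each other, and $T$ has no cycles, so the nodes form a forest of rooted trees.

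We call $v$ a \emph{reservoir} if $\ell(v)>\ell_0+|\Lambda|$ and $v$ is adjacent to exactly one node.

Now let $X\subseteq V(T)$. For a node $v$, the number of its leaves that lie in $X$, taken modulo $|\Gamma|$, represents a colour $(q(v),x(v))$. We call $q(v)$ the \emph{state} and $x(v)$ the \emph{key} of $v$. A reservoir is \emph{open} if the state $q$ of its adjacent node has $f(q)=1$, and \emph{closed} otherwise. The set $X$ is declared admissible if the following conditions hold:
\begin{itemize}
\item[(R1)] Every node without a parent has state $q_0$.
\item[(R2)] If a node $v$ has label $(a,y,p)$ and parent $u$, then $q(v)=\delta(q(u),a,x(u)+y)$.
\item[(R3)] No leaf of a closed reservoir lies in $X$.
\end{itemize}

The condition at a vertex $v$ only involves the leaves of $v$ and of its neighbours, and these can be recognised in the ball of radius $3$ around $v$. Nothing needs to be counted beyond $\ell_0+|\Lambda|+1$, so the conditions can be written in first-order logic. Thus we have a local rule of radius $3$, whose formula can be computed from the automaton, $f$ and $A$.

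\subsection{A lower bound}

The admissible set can make the sums in (R2) uniform by choosing its keys at random. This works in every tree.

\begin{lem}\label{lem:lower}
Every tree of order $n$ has at least $2^{\theta'n}$ admissible sets, and one of them has at least $\theta'n$ elements.
\end{lem}

\begin{proof}
Choose the keys of all nodes independently and uniformly from $Z$, and let (R1) and (R2) determine the states. Consider a node $v$. Let $v_0,v_1,\dots,v_k=v$ be the nodes such that $v_0$ has no parent and $v_{i-1}$ is the parent of $v_i$, and let $(a_i,y_i,p_i)$ be the label of $v_i$. The strings $x(v_{i-1})+y_i$, $1\le i\le k$, are independent and uniform. Hence $q(v)$ is distributed like the state of the automaton after reading $a_1\dots a_k$, and $f(q(v))=1$ holds with probability at least $\theta$.

It follows that each reservoir is open with probability at least $\theta$. By linearity of expectation, we can fix the keys in such a way that at least a proportion $\theta$ of all leaves of reservoirs belong to open reservoirs. This fixes a colour for every node.

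Set aside $|\Gamma|-1$ leaves of each node, which is less than a proportion $1/(A+1)$ of its leaves. Let $Y$ consist of all vertices except for these leaves and the leaves of closed reservoirs. The vertex set is partitioned into the leaves of nodes, the leaves of reservoirs and the remaining vertices, and $Y$ contains at least a proportion $\theta'$ of each class. So $|Y|\ge\theta'n$.

Given any subset of $Y$, we can add between $0$ and $|\Gamma|-1$ of the leaves that were set aside at each node, so that the node receives its prescribed colour. The result is admissible. Distinct subsets of $Y$ yield distinct admissible sets, and $Y$ itself yields one with at least $|Y|$ elements.
\end{proof}

\subsection{An upper bound}

The tree can make the sums in (R2) uniform as well, by giving a node one child for each $y\in Z$.

\begin{lem}\label{lem:upper}
For every word $w$, there is a constant $C$ with the following property. For all sufficiently large $n$, some tree of order $n$ has at most $2^{E_f(w)n+C}$ admissible sets, each with at most $E_f(w)n+C$ elements.
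\end{lem}

\begin{proof}
Let $w=a_1\dots a_k$, and start from the complete $|Z|$-ary rooted tree of height $k$. Give the root any label of phase $0$. For $1\le j\le k$, give the children of each vertex at level $j-1$ the labels $(a_j,y,j\bmod3)$, one for each $y\in Z$. Attach to each vertex the number of leaves that represents its label.

Next, attach one new vertex to each of the $|Z|^k$ labelled vertices at level $k$. Distribute further leaves as evenly as possible among these new vertices until the order is $n$, see Figure~\ref{fig:tree}. For large $n$, the nodes are precisely the labelled vertices, their parents are those in the rooted tree, and the new vertices are reservoirs.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.95]
\draw (-2.6,-1)--(0,0)--(2.6,-1);
\draw (-3.9,-2)--(-2.6,-1)--(-1.3,-2);
\draw (1.3,-2)--(2.6,-1)--(3.9,-2);
\node[fill=black,circle,inner sep=2pt] at (0,0) {};
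\node[fill=black,circle,inner sep=2pt,label=left:{\small$(a_1,0,1)$}] at (-2.6,-1) {};
\node[fill=black,circle,inner sep=2pt,label=right:{\small$(a_1,1,1)$}] at (2.6,-1) {};
\foreach \x/\b in {-3.9/0,-1.3/1,1.3/0,3.9/1}{
  \draw (\x,-2)--(\x,-2.8);
  \foreach \d in {-0.6,-0.3,0,0.3,0.6}{
    \draw (\x,-2.8)--(\x+\d,-3.5);
    \node[fill=black,circle,inner sep=0.8pt] at (\x+\d,-3.5) {};
  }
  \node[draw,fill=white,rectangle,inner sep=2.5pt] at (\x,-2.8) {};
  \node[fill=black,circle,inner sep=2pt,label=below right:{\small$(a_2,\b,2)$}] at (\x,-2) {};
}
\end{tikzpicture}
\caption{The tree for $w=a_1a_2$ and $r=1$. Large circles are nodes and squares are reservoirs. The leaves of the nodes are not drawn.}
\label{fig:tree}
\end{figure}

Let $X$ be admissible. The root has state $q_0$. If a node at level $j-1$ has state $q$ and key $x$, then the states of its children are $\delta(q,a_j,x+y)$ for $y\in Z$. Whatever the key is, $x+y$ runs through all of $Z$. By induction on $j$, the proportion of nodes at level $j$ that have a given state equals the probability that the automaton is in this state after reading $a_1\dots a_j$. In particular, exactly $E_f(w)|Z|^k$ reservoirs are open, and they have at most $E_f(w)n+|Z|^k$ leaves in total.

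The number $c$ of vertices that are not leaves of reservoirs does not depend on $n$. The intersection of $X$ with these $c$ vertices determines which reservoirs are open, and by (R3) the rest of $X$ consists of leaves of open reservoirs. Both bounds follow with $C=c+|Z|^k$.
\end{proof}

\section{The main result}\label{sec:main}

Lemmas~\ref{lem:lower} and~\ref{lem:upper} show that the rule of the previous section satisfies
\begin{equation}\label{eq:both}
2^{\theta'n}\le m_n\le2^{\theta n+o(n)}.
\end{equation}
We can now characterise the growth constants.

\begin{thm}\label{thm:main}
For a real number $\alpha\in[1,2]$, the following statements are equivalent:
\begin{itemize}
\item[(i)] $\alpha$ is upper semicomputable.
\item[(ii)] There is a local rule of radius $3$ such that $m_n\ge\alpha^n$ for all $n$, and $\lim_{n\to\infty}m_n^{1/n}=\alpha$.
\item[(iii)] There are an MSO-definable rule and a constant $c>0$ such that $m_n\ge c\alpha^n$ for all $n$, and $\liminf_{n\to\infty}m_n^{1/n}=\alpha$.
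\end{itemize}
In particular, there is a local rule for which $\lim_{n\to\infty}m_n^{1/n}$ exists and is not computable.
\end{thm}

\begin{proof}
Assume (i). For $\alpha=1$, let only the empty set be admissible, and for $\alpha=2$, let all sets be admissible. Otherwise, $\theta=\log_2\alpha$ is an upper semicomputable number in $(0,1)$. Take an automaton with value $\theta$ from Lemma~\ref{lem:values}(i), and choose $A$ with $A/(A+1)\ge\theta$. Then $\theta'=\theta$, and~\eqref{eq:both} gives (ii).

Clearly, (ii) implies (iii). If (iii) holds, then we may assume that $c$ is rational, and we have $\alpha=\inf_n(m_n/c)^{1/n}$. This is the infimum of a computable sequence, which proves (i).
\end{proof}

\begin{thm}\label{thm:gap}
Let $0<\varepsilon<1$. Suppose that we are given a local rule of radius $3$ that is known to satisfy one of the following:
\begin{itemize}
\item[(a)] $1\le m_n\le2^{o(n)}$,
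\item[(b)] $m_n\ge(2-\varepsilon)^n$ for all $n$.
\end{itemize}
There is no algorithm that decides which of the two holds. In particular, it is undecidable whether the minimum number of admissible sets grows exponentially.
\end{thm}

\begin{proof}
Fix a power $A\ge2$ of $2$ with $2^{A/(A+1)}\ge2-\varepsilon$. Given a Turing machine, construct the automaton of Lemma~\ref{lem:values}(ii) and then its rule. By~\eqref{eq:both}, this rule satisfies (a) if the machine halts, and (b) otherwise.
\end{proof}

Many extremal results on trees concern the size of admissible sets instead of their number. For a rule under which every tree has an admissible set, let $\kappa$ be the largest constant such that every tree $T$ has an admissible set with at least $\kappa|T|$ elements. For example, $\kappa=\frac12$ for independent sets.

\begin{thm}\label{thm:size}
The values of $\kappa$ for local rules, and also for MSO-definable rules, are precisely the upper semicomputable numbers in $[0,1]$. For fixed $\varepsilon\in(0,1)$, no algorithm distinguishes the local rules with $\kappa=0$ from those with $\kappa\ge1-\varepsilon$.
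\end{thm}

\begin{proof}
The constant $\kappa=\inf_T\max_X|X|/|T|$ is the infimum of a computable sequence of rationals, so it is upper semicomputable. The two trivial rules in the proof of Theorem~\ref{thm:main} give $\kappa=0$ and $\kappa=1$. For the rule of Section~\ref{sec:trees}, Lemmas~\ref{lem:lower} and~\ref{lem:upper} give $\theta'\le\kappa\le\theta$. It remains to apply parts (i) and (ii) of Lemma~\ref{lem:values} with $A$ sufficiently large.
\end{proof}

\begin{rem}
An estimate of the form $m_n=\Theta(\alpha^n)$, such as the one in \cite{AW}, implies that $\alpha$ is computable. For an uncomputable $\alpha$ in Theorem~\ref{thm:main}(ii), there is not even a computable sequence $\varepsilon_n\to0$ with $m_n\le(\alpha+\varepsilon_n)^n$ for all $n$. Otherwise, we could compute $\alpha$ from $m_n^{1/n}-\varepsilon_n\le\alpha\le m_n^{1/n}$.
\end{rem}

\begin{rem}
For forests, no lower bound needs to be assumed. The number of admissible sets of a local rule is multiplicative over components. So the $n$-th root of the minimum over all forests of order $n$ always converges, and the limit is $\inf_km_k^{1/k}$. By Theorem~\ref{thm:main}, the possible limits are precisely $0$ and the upper semicomputable numbers in $[1,2]$. For trees, we do not know which numbers can occur as $\liminf m_n^{1/n}$ if the lower bound in (iii) is dropped.
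\end{rem}

\begin{rem}
Colcombet and Daviaud \cite{CD} proved that two functions computed by min-plus automata on words can be compared up to any factor $1+\varepsilon$. Theorem~\ref{thm:size} shows that this does not extend to trees. Indeed, by the usual translation of MSO formulas into tree automata (see \cite{Ros1}), the least number of vertices outside an admissible set is computed by a min-plus automaton on binary terms that encode trees. It is undecidable whether this function is at most $\varepsilon|T|$ for all $T$ or exceeds $(1-\varepsilon)|T|$ for some $T$, where $\varepsilon<\frac12$ is fixed.
\end{rem}

\section{Bilinear maps}

Let $*$ be a bilinear map $\mathbb R^d\times\mathbb R^d\to\mathbb R^d$ with rational coefficients, and let $s\in\mathbb Q^d$. An \emph{expression} $t$ of size $|t|=n$ is a bracketing of a product of $n$ copies of $s$, that is, a binary tree with $n$ leaves. We write $v(t)$ for the vector to which it evaluates. The growth of the largest such vector is the subject of \cite{Rote1,Bui1,Ros1,Bui3}. We consider the smallest one, and set
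$$g_n=\min_{|t|=n}\|v(t)\|_1,\qquad\lambda(*,s)=\lim_{n\to\infty}g_n^{1/n}.$$

For example, take $s=(0,1,1)$ and
$$x*y=\big(x_1y_3+x_3(y_1+y_2),\ x_2(y_1+y_2+y_3),\ x_3y_3\big).$$
The product corresponds to attaching one rooted tree to the root of another as a new branch. The first two entries count the nonempty infima closed sets without and with the root, respectively. So $\lambda(*,s)$ is the constant $1.66928\ldots$ of \cite{AW}.

\begin{lem}\label{lem:fekete}
The limit $\lambda(*,s)$ exists and is upper semicomputable.
\end{lem}

\begin{proof}
Choose a rational $C>0$ with $\|u*v\|_1\le C\|u\|_1\|v\|_1$ for all $u$ and $v$. Then $Cg_{m+n}\le(Cg_m)(Cg_n)$. By Fekete's lemma, the limit exists and equals $\inf_n(Cg_n)^{1/n}$.
\end{proof}

In the next lemma, the jointly controlled lottery takes the form of the inequality between the arithmetic and the geometric mean. All logarithms are to base $2$, and they are applied to vectors entry by entry.

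\begin{lem}\label{lem:bilinear}
For every automaton, there is a bilinear map $*$ with coefficients in $\{0,\frac12,1\}$, and an assignment of a state to each coordinate, with the following property. If $f$ is an integer payoff, and $s$ has the entry $2^{f(q)}$ in every coordinate assigned to $q$, then $\lambda(*,s)=2^{\val(f)}$.
\end{lem}

\begin{proof}
Let $\Sigma=\{1,\dots,k\}$. We add a letter $0$ that fixes every state, and a letter $k+1$ that sends every state to $q_0$. This does not change the value.

There are two types of coordinates, both assigned to their first entry $q\in Q$. The \emph{selectors} are the pairs $(q,j)$ with $0\le j\le k+1$. The \emph{coins} are the triples $(q,j,z)$ with $0\le j\le k+1$, where $z$ is a binary string of length less than $r$, possibly the empty string $\emptyset$. If $z$ has length $r$, then $(q,j,z)$ is understood to mean the selector $(\delta(q,j,z),0)$. With $j^+=\min\{j+1,k+1\}$, we define
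\begin{align}
(u*v)_{(q,j)}&=u_{(q,j^+)}\,v_{(q,j,\emptyset)},\label{eq:selector}\\
(u*v)_{(q,j,z)}&=\tfrac12\big(u_{(q,j,z0)}\,v_{(q,j,z1)}+u_{(q,j,z1)}\,v_{(q,j,z0)}\big).\label{eq:coin}
\end{align}
All vectors $v(t)$ are positive.

We start with the lower bound. Define two stochastic matrices $P_{\mathrm L}$ and $P_{\mathrm R}$ on the set of coordinates. From a selector $(q,j)$, the first moves to $(q,j^+)$ and the second to $(q,j,\emptyset)$. From a coin $(q,j,z)$, both move to $(q,j,z0)$ or $(q,j,z1)$ with probability $\frac12$ each. The inequality between the arithmetic and the geometric mean, applied to~\eqref{eq:coin}, gives
$$\log(u*v)\ge P_{\mathrm L}\log u+P_{\mathrm R}\log v$$
for positive $u$ and $v$. By induction,
$$\log v(t)\ge\sum_iP_i\log s.$$
Here $i$ runs through the $|t|$ leaves of $t$, and $P_i$ is the product of the matrices $P_{\mathrm L}$ and $P_{\mathrm R}$ that record the left and right steps on the path from the root to $i$.

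Follow the Markov chain given by such a product, starting from $(q_0,0)$. The type of the coordinate, the entry $j$ and the length of $z$ evolve deterministically. So the chain runs the automaton on a word $w_i$ that depends only on the path, with fresh uniform bits for each letter. The entry of $P_i\log s$ at $(q_0,0)$ is therefore $E_f(w_i)\ge\val(f)$. This proves that $g_n\ge2^{\val(f)n}$.

For the upper bound, let $y(t)\in\mathbb R^Q$ have the entries $y(t)_q=\log v(t)_{(q,0)}$. For $0\le j\le k+1$, we form an expression $t^{[j]}$ of size $2^r|t|+j+1$ in three steps: square $t$ repeatedly, $r$ times in all; multiply by $s$ on the left; then multiply by $s$ on the right $j$ times.

For $u=v$, the right side of~\eqref{eq:coin} is simply $u_{(q,j,z0)}u_{(q,j,z1)}$. So after the first step, the entry at $(q,j,\emptyset)$ is $\prod_{z\in Z}v(t)_{(\delta(q,j,z),0)}$. Applying~\eqref{eq:selector} a total of $j+1$ times, we find that
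\begin{equation}\label{eq:step}
y(t^{[j]})=2^rM_j\,y(t)+(j+1)f.
\end{equation}
For $j=k+1$, the same calculation applies to every selector $(q,i)$, since $k+1$ left steps lead from $(q,i)$ to $(q,k+1)$. So the entries of $v(t^{[k+1]})$ at the selectors $(q,i)$ do not depend on $i$.

We have $y(s)=f$, and $M_0$ is the identity matrix. Repeated use of~\eqref{eq:step} with $j=0$ therefore yields arbitrarily large expressions $t$ with $y(t)=|t|f$. Now fix a word $w=a_1\dots a_m$, and apply the operations $[a_m],\dots,[a_1],[k+1]$ to such a $t$, in this order. Every entry of $M_{k+1}M_{a_1}\cdots M_{a_m}f$ equals $E_f(w)$. So the resulting expression $t'$ has the entry $2^{E_f(w)|t'|+O(1)}$ at every selector, where the implied constant does not depend on $t$.

Finally, multiply $t'$ by $s$ on the right $r$ more times. By~\eqref{eq:selector} and~\eqref{eq:coin}, after $i$ of these multiplications the bound $2^{E_f(w)|t'|+O(1)}$ holds at all selectors and at all coins whose string has length at least $r-i$. In the end, it holds at all coordinates. Hence $g_n\le2^{E_f(w)n+O(1)}$ for infinitely many $n$, and Lemma~\ref{lem:fekete} gives $\lambda(*,s)\le2^{E_f(w)}$. Taking the infimum over $w$ completes the proof.
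\end{proof}

\begin{thm}\label{thm:bilinear}
There are a dimension $d$ and a bilinear map $*$ on $\mathbb R^d$ with coefficients in $\{0,\frac12,1\}$ that have the following properties:
\begin{itemize}
\item[(i)] The numbers $\lambda(*,s)$, where $s$ runs through the vectors with positive rational entries, include every positive upper semicomputable number.
\item[(ii)] For each fixed $B>1$, there is no algorithm that, given such a vector $s$, distinguishes $\lambda(*,s)=1$ from $\lambda(*,s)\ge B$.
\end{itemize}
Consequently, the minimum growth rates of bilinear maps with rational coefficients and rational starting vectors are precisely the nonnegative upper semicomputable numbers.
\end{thm}

\begin{proof}
Apply Lemma~\ref{lem:bilinear} to the automaton of Lemma~\ref{lem:values}(iii).
\begin{itemize}
\item[(i)] Let $\lambda>0$ be upper semicomputable, and choose a rational $c>0$ with $1\le\lambda/c\le2^{1/8}$. Then $\log(\lambda/c)=\theta_e\in[0,\frac18]$ for some $e$. The vector $s$ that belongs to $f^{(e)}$ has $\lambda(*,s)=\lambda/c$, and so $\lambda(*,cs)=\lambda$.
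\item[(ii)] Fix an integer $b$ with $2^{b/8}\ge B$. Given a Turing machine, we can compute the index $e$ of an r.e.\ set that is $\{0\}$ if the machine halts, and empty otherwise. The vector $s$ that belongs to the payoff $bf^{(e)}$ has $\lambda(*,s)=1$ in the first case and $\lambda(*,s)\ge B$ in the second.
\end{itemize}
The last statement follows from (i) and Lemma~\ref{lem:fekete}, the rate $0$ being attained by $s=0$.
\end{proof}

\begin{rem}
The map in Theorem~\ref{thm:bilinear} contains a universal Turing machine, and we have made no attempt to keep its dimension small. Infima closed sets show that transcendental minimum growth rates occur in dimension $3$. It would be interesting to know the least dimension in which an uncomputable one occurs.
\end{rem}

\end{document}
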